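\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\bbR{\mathbb{R}}
\def\bbS{\mathbb{S}}
\def\bbZ{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Size of Delaunay Triangulations with Bounded Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the Delaunay triangulation of $n$ points in $\bbR^d$ can be when the ratio of their largest to their smallest distance is at most $\Delta$. We prove that it has $O(n\Delta^{d-2})$ edges. In three dimensions the worst-case size is therefore of order $\min\{n^2,n\Delta,\Delta^3\}$, as conjectured by Erickson. In four dimensions we show that it is of order $\min\{n^2,n\Delta^2,\Delta^5\}$. Erickson's conjectured bound $O(\Delta^d)$ turns out to be false for every $d\ge4$.
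\end{abstract}

\section{Introduction}

Many methods for recovering a shape from a finite set of points start from the Delaunay triangulation of that set. Examples are the $\alpha$-shape \citep{EKS}, surface reconstruction by Voronoi filtering \citep{AB}, and perimeter estimation \citep{ACRC}. The triangulation of $n$ points has linear size in the plane, but in $\bbR^d$ it may have on the order of $n^{\lceil d/2\rceil}$ simplices. Much smaller bounds hold for points drawn at random from a ball or a cube \citep{Dwyer,HH}, and for points spread evenly over a generic surface in $\bbR^3$ \citep{ABL} or over a polyhedron \citep{AAD}.

Our subject is an assumption that involves neither a distribution nor a surface. The \emph{spread} of a finite set $\cX\subset\bbR^d$ is its diameter divided by the smallest distance between two of its points. We want to know how many simplices the Delaunay triangulation of $\cX$ can have, given that $\cX$ has $n$ points and spread at most $\Delta$.

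\subsection{Related work}

The question is due to \citet{E1}. He showed that the worst case in $\bbR^3$ is
\[
\Omega(\min\{n^2,n\Delta,\Delta^3\})\quad\text{and}\quad O(\min\{n^2,\Delta^4\}),
\]
and he conjectured that the lower bound is the truth. In \citep{E2} he improved the upper bound to $O(\Delta^3)$ by a long argument. This is tight for $\Delta=O(\sqrt n)$ but leaves a gap for $\sqrt n\ll\Delta\ll n$. At $\Delta=n^{2/3}$, for instance, the lower bound is $n^{5/3}$ and the upper bound is the trivial one, $n^2$. The second paper also conjectures the bound $O(\Delta^d)$ in every dimension. To our knowledge both conjectures have remained open. We prove the first and disprove the second.

One step of our upper bound resembles an argument that \citet{ACRC} use to show that the $\alpha$-shape of a planar sample projects one-to-one onto the boundary of the support (Lemma~6 and Proposition~6 there). They take two edges whose empty balls nearly coincide. The endpoints of each edge avoid the ball of the other, and this forces a line meeting both edges to be nearly tangent to the boundary. Such a line cannot be a fibre of the projection.

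Here there is no boundary, but the empty balls themselves supply tangent directions. We pivot the ball at each point to get a second empty ball, and we apply a similar comparison to both. The two tangency conditions leave only $d-2$ directions free, so the points project one-to-one onto a subspace of that dimension, where they can be counted.

Several ingredients are borrowed. To have room for pivoting, we start from the point whose empty balls vary the least, in the way one starts from the smallest object in a low-density family \citep{HQ}. The projection step is a discrete relative of the classical bounds on the size of the set where a convex function is not differentiable \citep{AK}. The passage to an inscribed polytope is due to \citet{Brown}, and the volume argument of Lemma~\ref{lem:volume} follows \citet{E1}.

\subsection{The spread condition}

A set is \emph{$\delta$-separated} if any two of its points are at distance at least $\delta$. Up to scaling, a set has spread at most $\Delta$ exactly when it is $1$-separated and has diameter at most $\Delta$. Comparing volumes shows that $\Delta$ is then at least of order $n^{1/d}$. Sets whose spread is of that order are called \emph{dense}. The bound $O(\Delta^d)$ would mean, in particular, that dense sets have Delaunay triangulations of linear size.

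\subsection{The triangulation}

We call a nonempty proper subset $\sigma\subset\cX$ a \emph{face} if there is a function
\begin{equation}\label{phi}
\varphi(x)=a\|x\|^2+\ip bx+c
\end{equation}
that vanishes on $\sigma$ and is positive on $\cX\setminus\sigma$. An \emph{edge} is a face with two elements. A \emph{Delaunay face} is a face for which one can take $a>0$, meaning that $\sigma$ lies on a sphere and all other points lie strictly outside it. The faces of the convex hull ($a=0$) and of the farthest-point Delaunay triangulation ($a<0$) are also faces in our sense, and our upper bounds cover them. All these notions are invariant under similarities.

The set $\cX$ is in \emph{general position} if no $d+1$ of its points lie on a hyperplane and no $d+2$ lie on a sphere. When $n\ge d+2$, the Delaunay faces are then the vertex sets of the simplices of the Delaunay triangulation. We let $M_d(n,\Delta)$ be the largest number of Delaunay faces of an $n$-point set in $\bbR^d$ that is in general position and has spread at most $\Delta$.

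\subsection{Main results}

The first result is local and does not require general position.

\begin{thm}\label{thm:orient}
Let $d\ge3$, and let $\cX\subset\bbR^d$ be a finite $1$-separated set with at least three points. There is a constant $A$ depending only on $d$, and an orientation of the edges of $\cX$, such that for every $p\in\cX$ and every $\ell\ge1$, at most $A\ell^{d-2}$ edges of length at most $\ell$ are directed away from $p$. In particular, $n$ points with spread at most $\Delta$ have at most $An\Delta^{d-2}$ edges.
\end{thm}

In dimensions three and four this leads to the exact order for all $n$ and $\Delta$.

\begin{thm}\label{thm:exact}
Let $d\in\{3,4\}$. There is a constant $A$ such that, for $n\ge d+2$ and $\Delta\ge An^{1/d}$,
\[
\frac1A\min\{n^2,\,n\Delta^{d-2},\,\Delta^{2d-3}\}\le M_d(n,\Delta)\le A\min\{n^2,\,n\Delta^{d-2},\,\Delta^{2d-3}\}.
\]
\end{thm}

In general, the exponent of $\Delta$ grows quadratically with the dimension.

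\begin{thm}\label{thm:general}
Let $d\ge3$. There is a constant $A$ depending only on $d$ such that, for $n\ge d+2$ and $\Delta\ge An^{1/d}$,
\begin{equation}\label{upper}
M_d(n,\Delta)\le A\min\{n,\Delta^{d-1}\}\,\Delta^{(d-2)(\lceil d/2\rceil-1)}.
\end{equation}
If moreover $n\ge\Delta^{d-1}$, then
\begin{equation}\label{lower}
M_d(n,\Delta)\ge\frac1A\,\Delta^{\lfloor d^2/4\rfloor+1}.
\end{equation}
\end{thm}

\begin{rem}
The case $d=3$ of Theorem~\ref{thm:exact} is Erickson's first conjecture. The new part is the bound $O(n\Delta)$, although our proof also recovers $O(\Delta^3)$. It follows that $n$ points in $\bbR^3$, every two of which form a Delaunay edge, have spread at least of order $n$. Erickson's helices attain this order, while the bound $O(\Delta^3)$ only gives $n^{2/3}$.
\end{rem}

\begin{rem}
We have $\lfloor d^2/4\rfloor+1>d$ for all $d\ge4$, so the second conjecture fails in each of these dimensions. It fails even for dense sets. These can have on the order of $n^{5/4}$ Delaunay edges in $\bbR^4$, and more than $n^{d/4}$ Delaunay simplices in $\bbR^d$ when $n$ is large.
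\end{rem}

\subsection{Content}

Section~\ref{sec:geom} contains the projection lemma and other geometrical tools. In Section~\ref{sec:edges} we find a vertex of small degree in any family of edges that run between two small regions. Theorem~\ref{thm:orient} and the upper bounds follow in Section~\ref{sec:upper}. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} describes what remains open.

\subsection{Notation and preliminaries}

We write $\bbS^k$ for the unit sphere of $\bbR^{k+1}$, $P_T$ for the orthogonal projection onto a linear subspace $T$, and $|\cY|$ for the cardinality of a finite set $\cY$. A vector $\nu$, not necessarily of unit length, \emph{supports} $\cY$ at $q\in\cY$ if $\ip\nu y\le\ip\nu q$ for all $y\in\cY$. The vectors that support $\cY$ at a given point form a convex cone.

A \emph{weight} on $\cY$ is a function $w:\cY\to\bbR$. A nonempty subset $\sigma\subset\cY$ is \emph{exposed} for $w$ if it is affinely independent and there is an affine function $\psi$ with $w=\psi$ on $\sigma$ and $w>\psi$ on $\cY\setminus\sigma$. We call $\psi$ a \emph{witness} for $\sigma$. A proper subset that is exposed for the weight $\|y\|^2$ is a Delaunay face.

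The letters $A,A_1,A_2,\dots$ denote positive constants that depend only on $d$ and may differ from one proof to the next. We fix $\eps=1/10$ throughout.

\section{Some geometrical results}\label{sec:geom}

We begin by turning empty balls into supporting vectors, which lets us treat all radii at once. Define the inverse stereographic projection $\iota:\bbR^k\to\bbS^k$ by
\[
\iota(x)=\frac{(2x,\ \|x\|^2-1)}{1+\|x\|^2}.
\]

\begin{lem}\label{lem:lift}
For all $x,x'\in\bbR^k$,
\begin{equation}\label{chord}
\|\iota(x)-\iota(x')\|=\frac{2\|x-x'\|}{\sqrt{(1+\|x\|^2)(1+\|x'\|^2)}}.
\end{equation}
If $\varphi$ has the form \eqref{phi}, then $\varphi(x)/(1+\|x\|^2)$ is an affine function of $\iota(x)$. Consequently, for each edge $e$ of $\cX$ there is a unit vector $\nu_e$ such that $\ip{\nu_e}\cdot$ attains its maximum over $\iota(\cX)$ exactly on $\iota(e)$.
\end{lem}

\begin{proof}
The identity \eqref{chord} follows by expanding the square. Writing $\iota(x)=(y',y_{k+1})$, we have
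\[
\frac{\varphi(x)}{1+\|x\|^2}=\frac{a(1+y_{k+1})+\ip b{y'}+c(1-y_{k+1})}2.
\]
When $\varphi$ comes from an edge $e$, this affine function is zero on $\iota(e)$ and positive on the nonempty set $\iota(\cX\setminus e)$. Its gradient is therefore nonzero, and we let $\nu_e$ be the unit vector opposite to the gradient.
\end{proof}

In this language, the comparison of two nearly equal empty balls takes a very simple form.

\begin{lem}\label{lem:tangent}
If $\nu$ supports $\cY$ at $q$ and $\nu'$ supports $\cY$ at $q'$, then
\[
0\le\ip\nu{q-q'}\le\|\nu-\nu'\|\,\|q-q'\|.
\]
\end{lem}

\begin{proof}
By definition, $\ip\nu{q-q'}\ge0\ge\ip{\nu'}{q-q'}$. Hence $\ip\nu{q-q'}\le\ip{\nu-\nu'}{q-q'}$.
\end{proof}

Next we apply this comparison to two supporting vectors at each point. The two vectors may be arbitrarily close to each other, and it is essential that the conclusion does not depend on how close they are.

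\begin{lem}\label{lem:project}
Let $\cY\subset\bbS^d$ be finite, let $u\in\bbS^d$ and let $0<\rho\le1$. Let $Q\subset\cY$ be a nonempty set of points within distance $\eps$ of $u$. Suppose that there are unit vectors $\nu_q,v_q$ such that, for all $q,q'\in Q$:
\begin{enumerate}
\item[(a)] both $\nu_q$ and $\nu_q+\frac\rho2v_q$ support $\cY$ at $q$;
\item[(b)] $|\ip u{\nu_q}|$, $|\ip u{v_q}|$ and $|\ip{\nu_q}{v_q}|$ are at most $\eps$;
\item[(c)] $\|\nu_q-\nu_{q'}\|\le\eps\rho$ and $\|v_q-v_{q'}\|\le\eps$.
\end{enumerate}
Then there is a subspace $T\subset\bbR^{d+1}$ of dimension $d-2$ such that
\begin{equation}\label{inject}
\|P_Tq-P_Tq'\|\ge\tfrac12\|q-q'\|\quad\text{for all }q,q'\in Q.
\end{equation}
In particular, if $Q$ is $\delta$-separated, then $|Q|\le(1+4/\delta)^{d-2}$.
\end{lem}

\begin{proof}
Fix $q_0\in Q$, and let $\Gamma$ be the Gram matrix of $u,\nu_{q_0},v_{q_0}$. By (b), its eigenvalues are at least $1-2\eps$. The three vectors are thus independent, and their orthogonal complement $T$ has dimension $d-2$.

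Take distinct $q,q'\in Q$ and put $\xi=(q-q')/\|q-q'\|$. By (a), (c) and Lemma~\ref{lem:tangent},
\[
0\le\ip{\nu_q}\xi\le\eps\rho,\qquad 0\le\ip{\nu_q+\tfrac\rho2v_q}\xi\le\tfrac32\eps\rho.
\]
Subtracting and dividing by $\rho/2$ gives $|\ip{v_q}\xi|\le3\eps$. Using (c) again, together with $\rho\le1$, we get
\[
|\ip{\nu_{q_0}}\xi|\le2\eps,\qquad|\ip{v_{q_0}}\xi|\le4\eps.
\]
Since $q$ and $q'$ are unit vectors, $\xi$ is orthogonal to $(q+q')/2$. That point is within distance $\eps$ of $u$, so $|\ip u\xi|\le\eps$.

Let $\beta\in\bbR^3$ be the vector of inner products of $\xi$ with $u,\nu_{q_0},v_{q_0}$. Then
\[
\|\xi-P_T\xi\|^2=\ip\beta{\Gamma^{-1}\beta}\le\frac{(1+4+16)\eps^2}{1-2\eps}<\frac34,
\]
which proves \eqref{inject}. If $Q$ is $\delta$-separated, the open balls in $T$ of radius $\delta/4$ around the points $P_Tq$ are disjoint and lie in a ball of radius $1+\delta/4$. Comparing volumes gives the last assertion.
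\end{proof}

The following lemma says that few points touch a large empty ball. For $p\in\cX$, let $r(p)$ be the largest $r\le\Delta$ such that $p$ lies on the boundary of an open ball of radius $r$ disjoint from $\cX$. The maximum exists by compactness.

\begin{lem}\label{lem:volume}
If $\cX\subset\bbR^d$ is $1$-separated with diameter at most $\Delta$, where $\Delta\ge1$, then $\sum_{p\in\cX}r(p)\le A\Delta^d$.
\end{lem}

\begin{proof}
The Voronoi cell of $p$ is convex. It contains the ball of radius $1/2$ around $p$, and also the center of an empty ball touching $p$, at distance $r(p)$ from $p$. Hence it contains a cone of height $r(p)$ whose base is a $(d-1)$-dimensional ball of radius $1/2$ centered at $p$. The volume of this cone is a constant multiple of $r(p)$. The cones have disjoint interiors, and they all lie within distance $2\Delta$ of any fixed point of $\cX$.
\end{proof}

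To count all faces it is enough to count those with $\lceil d/2\rceil$ elements.

\begin{lem}\label{lem:ubt}
Let $\cX\subset\bbR^d$ be in general position, with $|\cX|\ge d+2$. Any two points of a face form an edge. The total number of faces is at most $2^{d+2}$ times the number of faces with $\lceil d/2\rceil$ elements.
\end{lem}

\begin{proof}
The points $(x,\|x\|^2)$, $x\in\cX$, are the vertices of a simplicial polytope of dimension $d+1$, whose proper faces correspond to the faces of $\cX$. This gives the first claim. By the argument of \citet{Seidel}, a simplicial polytope of dimension $D$ has at most twice as many facets as it has faces with $\lfloor D/2\rfloor$ vertices. Indeed, for a generic linear function, each vertex of the dual simple polytope is the highest or the lowest vertex of some face of dimension $\lceil D/2\rceil$. We take $D=d+1$, and note that every proper face lies in a facet and that a facet has fewer than $2^{d+1}$ nonempty faces.
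\end{proof}

The last two lemmas serve for the lower bounds.

\begin{lem}\label{lem:stable}
Let $\sigma\subset\cY$ be exposed for $w$, with witness $\psi$. Then $\sigma$ remains exposed after any sufficiently small change of the points of $\cY$ and of their weights. The new witness can be chosen to converge to $\psi$ as the change tends to zero.
\end{lem}

\begin{proof}
Complete $\sigma$ to an affine basis with fixed auxiliary points. Take the affine function that equals the new weights at the moved points of $\sigma$ and equals $\psi$ at the auxiliary points. It depends continuously on the data, so the finitely many strict inequalities persist.
\end{proof}

For points on a sphere, an arbitrary weight can be imitated by a small radial displacement.

\begin{lem}\label{lem:radial}
Let $w$ be a weight on a finite set $\cY\subset\bbS^{d-1}$, and let $\cW$ be a finite set of points of norm greater than $1$. Move each $y\in\cY$ to $y^\eta=\sqrt{1+\eta w(y)}\,y$. If $\eta>0$ is small enough, then every subset of $\cY$ that is exposed for $w$ moves to a subset of $\{y^\eta:y\in\cY\}\cup\cW$ that is exposed for the weight $\|x\|^2$.
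\end{lem}

\begin{proof}
Let $\sigma$ be exposed for $w$. By Lemma~\ref{lem:stable}, for small $\eta$ the moved points of $\sigma$ are affinely independent, and there is an affine function $\psi_\eta$ such that $w(y)-\psi_\eta(y^\eta)$ is zero on $\sigma$ and positive on $\cY\setminus\sigma$. Moreover, $\psi_\eta$ converges as $\eta\to0$. The function $\|x\|^2-1-\eta\psi_\eta(x)$ equals $\eta\,(w(y)-\psi_\eta(y^\eta))$ at $x=y^\eta$, and it is positive on $\cW$ for small $\eta$. Thus $1+\eta\psi_\eta$ is a witness. There are finitely many $\sigma$, so one $\eta$ works for all of them.
\end{proof}

\section{Some properties of edges between two caps}\label{sec:edges}

In this section we work in the following setting.

\begin{enumerate}
\item[($\star$)] $\cY\subset\bbS^d$ is finite, $u\in\bbS^d$, and $G$ is a nonempty set of pairs of points of $\cY$. Each pair has one endpoint within distance $\eps$ of $u$ and the other within distance $\eps$ of $-u$. The set of all endpoints is $\delta$-separated. Each $e\in G$ comes with a unit vector $\nu_e$ such that $\ip{\nu_e}\cdot$ attains its maximum over $\cY$ exactly on $e$. Finally, $\|\nu_e-\nu_{e'}\|\le\eps$ for all $e,e'\in G$.
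\end{enumerate}

We regard $G$ as a graph whose vertices are the endpoints. Distinct edges have distinct vectors $\nu_e$, because $\nu_e$ determines $e$. The setting is symmetric under $u\mapsto-u$, and it is inherited by nonempty subsets of $G$.

If two edges $e,e'$ share an endpoint, then moving from $\nu_e$ to $\nu_{e'}$ pivots the supporting hyperplane on that endpoint. We first check that the direction of this motion is nearly orthogonal to both $\nu_e$ and $u$.

\begin{prp}\label{prp:pivot}
Assume {\rm($\star$)}. Let $e=\{p,q\}$ and $e'=\{p',q\}$ be distinct edges of $G$, and put $v=(\nu_{e'}-\nu_e)/\|\nu_{e'}-\nu_e\|$. Then $\nu_e+sv$ supports $\cY$ at $q$ for $0\le s\le\|\nu_{e'}-\nu_e\|$, and
\[
|\ip u{\nu_e}|\le\eps,\qquad|\ip uv|\le\eps,\qquad|\ip{\nu_e}v|\le\eps.
\]
\end{prp}

\begin{proof}
The first claim holds because $\nu_e+sv$ is a convex combination of $\nu_e$ and $\nu_{e'}$.

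By symmetry we may assume that $q$ is the endpoint near $u$. Then $q-p$ and $q-p'$ are both within distance $2\eps$ of $2u$. Since $\ip{\nu_e}{q-p}=0$, we get $|\ip u{\nu_e}|\le\eps$. Next,
\[
\ip{\nu_{e'}-\nu_e}{q-p}=\ip{\nu_{e'}}{q-p}\ge0,\qquad
\ip{\nu_{e'}-\nu_e}{q-p'}=-\ip{\nu_e}{q-p'}\le0.
\]
The first inequality gives $\ip uv\ge-\eps$, and the second gives $\ip uv\le\eps$. Lastly, $\nu_e$ and $\nu_{e'}$ are unit vectors, so $|\ip{\nu_e}v|=\|\nu_{e'}-\nu_e\|/2\le\eps$.
\end{proof}

The next proposition is the main step. The vertex whose supporting vectors vary the least has few neighbors, because each neighbor has at least as much room to pivot.

\begin{prp}\label{prp:degree}
Assume {\rm($\star$)}. Then $G$ has a vertex of degree at most $A(1+4/\delta)^{d-2}$.
\end{prp}

\begin{proof}
For a vertex $y$, let $\rho(y)$ be the diameter of the set $\{\nu_e:e\in G,\ y\in e\}$. Choose a vertex $p$ that minimizes this quantity, and write $\rho=\rho(p)\le\eps$. If $\rho=0$, then $p$ has degree one. So assume $\rho>0$. By symmetry, assume also that $p$ is near $-u$, so that its neighbors are within distance $\eps$ of $u$.

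Let $q$ be a neighbor of $p$, and put $\nu_q=\nu_{\{p,q\}}$. Since $\rho(q)\ge\rho$, the triangle inequality provides an edge $e'\in G$ containing $q$ with $\|\nu_{e'}-\nu_q\|\ge\rho/2$. Let $v_q$ be the unit vector in the direction of $\nu_{e'}-\nu_q$. By Proposition~\ref{prp:pivot}, the vectors $\nu_q,v_q$ satisfy conditions (a) and (b) of Lemma~\ref{lem:project}.

The vectors $\nu_q$ all belong to edges at $p$, so they form a set of diameter $\rho$ in $\bbR^{d+1}$. By scaling, such a set can be divided into at most $A_1$ parts of diameter at most $\eps\rho$, where $A_1$ does not depend on $\rho$. Similarly, $\bbS^d$ can be divided into $A_2$ parts of diameter at most $\eps$. Group the neighbors $q$ according to the part that contains $\nu_q$ and the part that contains $v_q$. There are at most $A_1A_2$ groups, and each satisfies condition (c). By Lemma~\ref{lem:project}, each group has at most $(1+4/\delta)^{d-2}$ points.
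\end{proof}

\begin{prp}\label{prp:orient}
Assume {\rm($\star$)}. Then $G$ can be oriented so that at most $A(1+4/\delta)^{d-2}$ edges are directed away from any vertex.
\end{prp}

\begin{proof}
Take the vertex given by Proposition~\ref{prp:degree}, direct all its edges away from it, and remove them from $G$. If any edges remain, they satisfy ($\star$), and we repeat. No vertex is chosen twice.
\end{proof}

\section{Proof of Theorem~\ref{thm:orient} and of the upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Fix $\lambda\in\{1,2,4,\dots\}$, and consider the edges with length in $[\lambda,2\lambda)$. Partition $\bbR^d$ into a grid of half-open cubes of diameter $\lambda/100$, and group these edges according to the pair of cubes containing their endpoints. A given cube is within distance $2\lambda$ of at most $A_1$ others, so a given point of $\cX$ is an endpoint in at most $A_1$ groups.

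Fix a nonempty group. The distance $D$ between the centers of its two cubes satisfies $0.99\lambda\le D\le3\lambda$. Apply to $\cX$ a similarity of ratio $2/D$ that takes these centers to $\pm(1,0,\dots,0)$, and then apply $\iota$. Let $\cY\subset\bbS^d$ be the image of $\cX$. The two centers are mapped to $\pm u$, where $u=(1,0,\dots,0)\in\bbS^d$.

After the similarity, each endpoint of the group is within distance $(2/D)(\lambda/200)\le1/99$ of the center of its cube. By \eqref{chord} the map $\iota$ is $2$-Lipschitz, so the image of the endpoint is within distance $\eps$ of $u$ or of $-u$, according to its cube. After the similarity the endpoints also have norm less than $\sqrt3$ and are $2/(3\lambda)$-separated. By \eqref{chord} again, their images are $\delta$-separated with $\delta=1/(3\lambda)$.

Lemma~\ref{lem:lift} assigns a unit vector $\nu_e$ to each edge of the group. Divide $\bbS^d$ into $A_2$ parts of diameter at most $\eps$, and subdivide the group according to the part containing $\nu_e$. Each nonempty subgroup satisfies ($\star$), and we orient it by Proposition~\ref{prp:orient}.

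Once this is done for all groups, the number of edges with length in $[\lambda,2\lambda)$ directed away from any given point is at most
\[
A_1A_2A(1+12\lambda)^{d-2}\le A_3\lambda^{d-2}.
\]
Every edge has length at least $1$, so it is treated for exactly one value of $\lambda$. Since $d\ge3$, summing over $\lambda\le\ell$ gives the bound $2A_3\ell^{d-2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:general}]
Let $\cX$ be a $1$-separated set of $n$ points in general position, with diameter at most $\Delta$. Put $m=\lceil d/2\rceil\ge2$ and $\kappa=(d-2)(m-1)\ge1$. By Lemma~\ref{lem:ubt}, it is enough to bound the number $F$ of faces with $m$ elements.

Fix $\lambda\in\{1,2,4,\dots\}$ with $\lambda\le\Delta$, and let $\cX_\lambda=\{p\in\cX:r(p)\ge\lambda/2\}$. We claim that a face $\sigma$ with diameter in $[\lambda,2\lambda)$ is contained in $\cX_\lambda$. Let $\varphi$ be its function \eqref{phi}. The open set $\{\varphi<0\}$ is disjoint from $\cX$ and has $\sigma$ on its boundary. It is a ball of radius at least $\lambda/2$, a half-space, or the exterior of a ball of positive radius. In each case it contains an open ball of radius $\lambda/2$ touching any prescribed point of $\sigma$, which proves the claim.

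By Lemma~\ref{lem:ubt}, such a face is therefore a clique in the graph on $\cX_\lambda$ formed by the edges of $\cX$ of length at most $2\lambda$. By Theorem~\ref{thm:orient}, a subgraph of this graph with $s$ vertices has at most $A(2\lambda)^{d-2}s$ edges, so it has a vertex of degree at most $A_1\lambda^{d-2}$. Remove such vertices one at a time, and charge each clique to the first of its vertices to be removed. This shows that there are at most $|\cX_\lambda|(A_1\lambda^{d-2})^{m-1}$ cliques with $m$ elements. Summing over $\lambda$,
\[
F\le A_2\sum_\lambda|\cX_\lambda|\lambda^\kappa\le A_2\sum_{p\in\cX}\ \sum_{\lambda\le2r(p)}\lambda^\kappa\le A_3\sum_{p\in\cX}r(p)^\kappa.
\]
Since $r(p)\le\Delta$, the last sum is at most $n\Delta^\kappa$. By Lemma~\ref{lem:volume}, it is also at most $A\Delta^{\kappa-1+d}$. This proves \eqref{upper}.

For $d\in\{3,4\}$ we have $m=2$ and $\kappa=d-2$, and in addition $F\le n^2$. This gives the upper bound in Theorem~\ref{thm:exact}.
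\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

In view of Lemma~\ref{lem:radial}, we look for separated sets on a sphere with many exposed subsets. Throughout this section $N\ge2$ is an integer.

The first construction places many nearly flat layers on the sphere, and exposes at least half of the pairs within each layer. For $d=3$ it is a variant of the helices of \citet{E1}. For $d=4$ it uses the classical fact that squares of affine functions expose pairs of points under the Veronese map; see \citet{KW} for related constructions. One of the three quadratic terms of that map is supplied by the sphere itself, which is why the construction fits in four dimensions.

\begin{prp}\label{prp:layers}
Let $d\in\{3,4\}$, and let $k,L$ be integers with $2\le k\le N^{d-2}$ and $1\le L\le N$. There is a $1/(6N)$-separated set of $Lk$ points on $\bbS^{d-1}$, and a weight on it, with at least $Lk^2/8$ exposed pairs.
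\end{prp}

\begin{proof}
We first describe a single layer. We construct a $1/(5N)$-separated set $\cZ\subset\bbS^{d-2}$ of $k$ points and functions $f,g:\cZ\to\bbR$ such that at least half of the pairs in $\cZ$ are \emph{good}. Here a pair is good if it is exposed for the weight $g+tf$, for some real $t$ that may depend on the pair.

Take $k$ points of the grid $\{1/N,\dots,N/N\}^{d-2}$. If $d=4$, move them slightly so that no three are collinear and no two share a coordinate. After reflecting in a coordinate axis if necessary, at least half of the pairs then span a line of negative slope. In both cases we obtain a $1/(2N)$-separated set of points of norm at most $2$. Let $\cZ$ be its image under $\iota$. By \eqref{chord}, $\cZ$ is $1/(5N)$-separated.

For $d=3$ and $z=\iota(x)$, put
\[
f(z)=\frac{x^3}{1+x^2},\qquad g(z)=\frac{x^4}{1+x^2}.
\]
For two of the chosen points $a$ and $b$, the function $(x-a)^2(x-b)^2/(1+x^2)$ vanishes at $a$ and $b$ and is positive elsewhere. By Lemma~\ref{lem:lift}, it differs from $g-2(a+b)f$ by an affine function of $z$. So every pair is good.

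For $d=4$ and $z=\iota(x)$, put
\[
f(z)=\frac{x_1^2}{1+\|x\|^2},\qquad g(z)=\frac{x_1x_2}{1+\|x\|^2}.
\]
A line of negative slope has an equation $ax_1+bx_2+c=0$ with $2ab=1$, and then
\[
(ax_1+bx_2+c)^2=x_1x_2+(a^2-b^2)x_1^2+\big[b^2\|x\|^2+2c(ax_1+bx_2)+c^2\big].
\]
The bracket has the form \eqref{phi}. So after division by $1+\|x\|^2$, the square differs from $g+(a^2-b^2)f$ by an affine function of $z$. If the line passes through two of the chosen points, the square vanishes at these two and is positive at all the others. Hence that pair is good.

We now stack $L$ layers. Put $h_j=j/(2N)$ for $1\le j\le L$, and let $s>0$ be small. For each $j$ and each $z\in\cZ$, define a point $y\in\bbS^{d-1}$ and its weight by
\[
h=h_j+sf(z),\qquad y=\big(\sqrt{1-h^2}\,z,\ h\big),\qquad w(y)=2h_jh-h_j^2+s^2g(z).
\]
At $s=0$, points of one layer are at distance at least $\sqrt3/(10N)>1/(6N)$, and points of different layers are at distance at least $1/(2N)$. The set is therefore $1/(6N)$-separated for small $s$.

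Fix a layer $j$ and a good pair, with its parameter $t$. In this layer the points $z^s=\sqrt{(1-h^2)/(1-h_j^2)}\,z$ converge to $z$ as $s\to0$. By Lemma~\ref{lem:stable}, there are affine functions $\psi_s$ on $\bbR^{d-1}$, convergent as $s\to0$, such that $g(z)+tf(z)-\psi_s(z^s)$ is zero on the pair and positive on the rest of $\cZ$. For $(y',y_d)\in\bbR^{d-1}\times\bbR$, define the affine function
\[
\Psi(y',y_d)=2h_jy_d-h_j^2-st(y_d-h_j)+s^2\,\psi_s\Big(y'\big/\sqrt{1-h_j^2}\Big).
\]
On layer $j$ we have
\[
w(y)-\Psi(y)=s^2\big(g(z)+tf(z)-\psi_s(z^s)\big).
\]
On a layer $i\ne j$, the difference $w(y)-\Psi(y)$ converges to $(h_i-h_j)^2>0$ as $s\to0$. So for small $s$, every good pair in every layer is exposed. There are at least $Lk(k-1)/4\ge Lk^2/8$ such pairs.
\end{proof}

The second construction raises the dimension by two. We use a given configuration as an axis and arrange new points around it, each at its own angle.

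\begin{prp}\label{prp:axis}
Let $d\ge5$. Let $w$ be a weight on a finite set $\cY\subset\bbS^{d-3}$, where $\bbS^{d-3}$ is identified with $\bbS^{d-1}\cap\{y_{d-1}=y_d=0\}$. There is a $1/(AN)$-separated set $\cY'\subset\bbS^{d-1}\cap\{y_d\ge1/2\}$ of $N^{d-1}$ points, and an extension of $w$ to $\cY\cup\cY'$, such that $\sigma\cup\{p\}$ is exposed whenever $\sigma$ is exposed in $\cY$ and $p\in\cY'$.
\end{prp}

\begin{proof}
Take a cubical grid of $N^{d-1}$ points with spacing $1/(2\sqrt d\,N)$ in the ball of radius $1/2$ of $\bbR^{d-1}$, and lift it vertically to the upper hemisphere. Move the points slightly along the sphere so that the ratios $t(y)=y_{d-1}/y_d$ are distinct. This defines $\cY'$. For $y\in\cY'$ put $w(y)=K\,y_d\,t(y)^2$, where $K$ is large.

Let $\sigma$ be exposed in $\cY$ with witness $\psi$, which we extend to $\bbR^d$ so that it does not depend on the last two coordinates. For $p\in\cY'$, define the affine function
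\[
\Psi(y)=\psi(y)-\frac{\psi(p)}{p_d}\,y_d+K\big(2t(p)\,y_{d-1}-t(p)^2\,y_d\big).
\]
On $\cY$ we have $\Psi=\psi$. On $\cY'$ we have
\[
w(y)-\Psi(y)=K\,y_d\,\big(t(y)-t(p)\big)^2-\psi(y)+\frac{\psi(p)}{p_d}\,y_d.
\]
This is zero at $y=p$, and positive at the other points of $\cY'$ when $K$ is large. One value of $K$ works for the finitely many choices of $\sigma$ and $p$. Finally, $\sigma\cup\{p\}$ is affinely independent because $p_d\ne0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:exact} and~\ref{thm:general}]
Choose $A_1\ge2$ so that every subset of $\bbS^{d-1}$ obtained from Proposition~\ref{prp:layers}, followed by any applications of Proposition~\ref{prp:axis} with the same $N$, is $1/(A_1N)$-separated. Put $A_2=\max\{5\sqrt d\,A_1,\,d\}$ and $N=\lfloor\Delta/A_2\rfloor$. If $\Delta\ge2A_2n^{1/d}$, then $N\ge\Delta/(2A_2)\ge n^{1/d}$. In particular $N\ge2$ and $n\le N^d$.

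Suppose that one of these sets has at most $n$ points and has $F$ exposed subsets. We claim that $M_d(n,\Delta)\ge F$. Add points of $N^{-1}\bbZ^d\cap[2,3]^d$ until there are exactly $n$ points. The resulting set has diameter at most $4\sqrt d$, and so it has spread at most $4\sqrt d\,A_1N$. Apply Lemma~\ref{lem:radial}, with $\cW$ the set of added points, and then move all points into general position. By Lemma~\ref{lem:stable}, if both moves are small enough, the $F$ subsets become Delaunay faces and the spread is at most $A_2N\le\Delta$. This proves the claim.

For Theorem~\ref{thm:exact}, apply Proposition~\ref{prp:layers} with $k=\min\{n,N^{d-2}\}$ and $L=\min\{N,\lfloor n/k\rfloor\}$. Then $Lk\le n$. If $k=n$, we have $Lk^2=n^2$. Otherwise $k=N^{d-2}$, and $Lk^2\ge\min\{N^{2d-3},\,nN^{d-2}/2\}$. In both cases
\[
M_d(n,\Delta)\ge\tfrac1{16}\min\{n^2,\,nN^{d-2},\,N^{2d-3}\}.
\]

For \eqref{lower}, let $d_0\in\{3,4\}$ have the same parity as $d$. Proposition~\ref{prp:layers} in dimension $d_0$, with $k=N^{d_0-2}$ and $L=N$, gives at least $N^{2d_0-3}/8$ exposed pairs, and $2d_0-3=\lfloor d_0^2/4\rfloor+1$. Now apply Proposition~\ref{prp:axis} in the dimensions $j=d_0+2,\,d_0+4,\dots,d$. The step in dimension $j$ multiplies our count of exposed subsets by $N^{j-1}$, and
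\[
j-1=\lfloor j^2/4\rfloor-\lfloor(j-2)^2/4\rfloor.
\]
We end with at least $N^{\lfloor d^2/4\rfloor+1}/8$ exposed subsets. The number of points is at most $dN^{d-1}\le\Delta^{d-1}\le n$, so the claim applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with two consequences and with the questions that our argument leaves open.

\medskip
\emph{The $\alpha$-shape.} The edges of an $\alpha$-shape of points in general position are Delaunay edges of length at most $2\alpha$. By Theorem~\ref{thm:orient}, a $\delta$-separated set of $n$ points has $O(n(\alpha/\delta)^{d-2})$ of them for $\alpha\ge\delta$, whatever its diameter.

\medskip
\emph{Samples from a smooth boundary.} A maximal $\delta$-separated subset of a fixed smooth closed hypersurface has $n\asymp\delta^{1-d}$ points and spread $O(1/\delta)$. In $\bbR^3$ this gives the known bound $O(n^{3/2})$ of \citet{E2}. In $\bbR^4$, Theorem~\ref{thm:exact} gives $O(n^{5/3})$. The exponent $5/3$ is attained if the hypersurface may depend on $n$, even when it is required to be arbitrarily close to the unit sphere in the $C^2$ sense. To see this, complete the set of Proposition~\ref{prp:layers}, with $k=N^2$ and $L=N$, to an even sample of the sphere. Give the new points large weights, so that all exposed pairs stay exposed, and extend the displacement of Lemma~\ref{lem:radial} smoothly.

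\medskip
\emph{Higher dimensions.} For $d\ge5$ we have not determined the worst case. Theorem~\ref{thm:general} places the exponent of $\Delta$, after maximizing over $n$, between
\[
\lfloor d/2\rfloor\lceil d/2\rceil+1\qquad\text{and}\qquad(d-2)\lceil d/2\rceil+1.
\]
These are within a factor of two of each other, and they agree only for $d=3$ and $d=4$. Our upper bound treats a face merely as a clique of edges. An improvement might come from pivoting in several independent directions at each point, but we do not know how to keep those directions uniformly independent.

\medskip
\emph{Convex hulls.} Our upper bounds apply to the convex hull, and give $O(\Delta^5)$ faces in $\bbR^4$. Lifting the regular triangulations constructed by \citet{E2} gives examples with $\Omega(\Delta^4)$ faces. We do not know which exponent is correct.

\end{document}
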